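\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Te}{T_H^{\rm eff}}

\title{\bf Electromagnetic Strings at Fixed Flux:\\
One Hagedorn Transition and One Long String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the thermodynamics of free open strings on a D$p$-brane in a constant
electromagnetic field, including the back-reaction of the whole string tower on
the electric field. The magnetic field has arbitrary strength and orientation.
The input is the disc plus annulus amplitude, projected onto fixed electric flux.
We show that there is exactly one phase transition if the brane has at least five
Dirichlet directions, and none otherwise. There is no latent heat and the specific
heat stays finite. For the type II D3-brane it is continuous with an inverse
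logarithmic cusp, and for the D4-brane the transition is of third order. The D5-
and D6-branes have no transition. Above the transition a single macroscopic open
string carries the excess flux, which reconciles the ionization and long string
pictures of the noncommutative open string theory. We obtain the critical
temperature, show that oblique fields can drive it to zero at weak coupling, and
derive a sharp inequality between temperature and the noncommutativity of time.
\end{abstract}

\section{Introduction}

Open string theory has a limiting temperature and a limiting electric field, and
the two are linked. A constant electric field $E$, in units of the string tension,
lowers the Hagedorn temperature from $T_H$ to $T_H\sqrt{1-E^2}$
\cite{ferrer,tseytlin,gibbons}. Near the critical field gravity decouples and
leaves the noncommutative open string theory (NCOS) \cite{ncos}. One can ask there
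what lies beyond the reduced Hagedorn temperature without meeting a gravitational
instability. The subject is reviewed in ref.~\cite{ambjorn}.

Gubser, Gukov, Klebanov, Rangamani and Witten \cite{ggkrw} argued that the brane
responds by liberating fundamental strings, so that its Hagedorn temperature
follows that of the bath. For $p<5$ they found a second order transition, with a
specific heat that diverges from below when $p\ge3$. For $p=5,6$ they left the
nature of the transition open. Barb\'on and Rabinovici \cite{br} estimated the
shift of the transition temperature up to an undetermined constant. They also
pointed out a conflict: the canonical ensemble appears to favour ionization, while
the microcanonical ensemble favours a long open string \cite{abel}. Kar and Panda
\cite{kp} added a parallel or perpendicular magnetic field on the bosonic
D3-brane. They argued for a first order transition followed by a series of second
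order ones, a string condensate, and a complementarity between time and
temperature.

In these works the Hagedorn singularity is computed at fixed $E$. The conserved
quantity, however, is the displacement $D$, which is the density of fundamental
string charge. Thermal strings are electric dipoles and carry part of it. Their
contribution to $D$ is suppressed by the coupling, but it is singular at the
Hagedorn temperature and cannot be neglected there.

In this paper we keep that contribution exactly. For every $p\ge2$, every magnetic
field, every $D\ne0$ and every value of the brane tension, we establish the
following on the whole interval $0<T<T_H$. Here $q$ is the number of Dirichlet
directions.
\begin{enumerate}
\item The thermodynamic limit exists, with the equation of state (\ref{eos}).
\item For $q\le4$ the free energy is analytic. For $q\ge5$ it is singular at
exactly one temperature $T_c$, given by eq.~(\ref{Tc}).
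\item The entropy is continuous at $T_c$. The specific heat has a finite jump for
$q\ge7$. It is continuous for $q=6$ and $q=5$, with the singularities (\ref{cusp})
and (\ref{kink}).
\item For $T>T_c$, with probability tending to one, exactly one open string has a
length of the order of the volume. It carries the excess flux.
\end{enumerate}

These are statements about the partition function (\ref{Z}), built from the disc
and annulus amplitudes in a homogeneous field. Higher loops and the bulk closed
string gas are omitted, and no other approximation enters. Two mechanisms are
borrowed from statistical mechanics. One is the weakening of a singularity by a
constraint, due to Fisher \cite{fisher}. The other is the dominance of one large
term in a conditioned sum \cite{bigjump}. The picture of a single string wrapping
the direction of the field appears, for a prescribed background, in
refs.~\cite{gos}.

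Section 2 defines the partition function. In section 3 we rewrite it as a gas of
dipoles with positive weights and obtain the equation of state. Section 4 treats
the critical temperature, the critical regime and the Hagedorn phase. Section 5
applies the results to the NCOS limit, to oblique fields and to the relation
between time and temperature. We conclude in section 6.

\section{Thermal strings in a constant electromagnetic field}

\subsection{Set up: disc and annulus}

We set $2\pi\alpha'=1$. Consider a D$p$-brane of tension $\tau$ and volume $V$,
with $F_{0i}=E_i$ and $F_{ij}=B_{ij}$. The Dirichlet directions are noncompact.
Define
\be
K=(1-B^2)^{-1},\qquad \Omega=\det(1+B),\qquad k=E\cdot KE,\qquad N=\sqrt{1-E^2}.
\ee
Since $B$ is antisymmetric, $K$ is symmetric with $0<K\le1$. Hence
$N^2\le1-k$. The Born--Infeld determinant is
\be
\Delta=-\det(\eta+F)=\Omega\,(1-k).
\ee

The open string has masses $M_n^2=2\pi n$ and degeneracies $d_n$. Let
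$z(t)=\sum_{n\ge0}d_ne^{-tM_n^2}$. We treat two theories together.
\begin{itemize}
\item Type II: $z=16\prod_{j\ge1}\coth^8(\pi jt)$, $\beta_H^2=4\pi$, $a=4$ and
$q=9-p$.
\item Bosonic: $z=\eta(it)^{-24}-e^{2\pi t}$, $\beta_H^2=8\pi$, $a=12$ and
$q=25-p$. The tachyon is removed by hand, since otherwise no free energy exists.
\end{itemize}
In both cases $T_H=1/\beta_H$ and $q=2a+1-p$. The modular transformation gives
\be
z(t)=t^a e^{\beta_H^2/4t}+O(1),\qquad t\to0. \label{mod}
\ee
With no field, the pressure of the gas at inverse temperature $b=\sqrt x$ is
\be
P(x)=\sum_r\int_0^\infty\frac{dt}{t}\,(4\pi t)^{-(p+1)/2}\,e^{-r^2x/4t}\,z(t).
\label{P}
\ee
The sum is over odd $r\ge1$ for type II and over all $r\ge1$ for the bosonic
string. The enthalpy density is
\be
w=-2xP'(x).
\ee
It increases strictly with temperature. Rescaling $t\to xt$ in eq.~(\ref{P}) shows
that $x^{(p+1)/2}P$ decreases with $x$, so that $w\ge(p+1)P>2P$.

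In the field, a neutral string propagates in the open string metric
$G=\eta-F\eta^{-1}F$ \cite{sw}. One has $\sqrt{-\det G}=\Delta$, and the thermal
circle has proper length $b=\beta N$. The annulus therefore contributes
$\Delta P(b^2)$ to the pressure \cite{ferrer,tseytlin,gibbons}. In terms of
$\mu=\beta E$, the logarithm of the partition function per unit volume is
$\Phi=\Phi_0+\Phi_1$, where
\be
\Phi_0=-\tau\sqrt{\Omega\,(\beta^2-\mu\cdot K\mu)},\qquad
\Phi_1=\beta\,\Omega\Big(1-\frac{\mu\cdot K\mu}{\beta^2}\Big)P(\beta^2-\mu^2).
\label{Phi}
\ee

\subsection{Bound on the electric field}

Put $\xi=x-\beta_H^2$ and $y=1/4t$. Eqs.~(\ref{mod}) and (\ref{P}) give
\be
P(x)=A\int_1^\infty dy\;y^{-q/2}e^{-\xi y}+P_{\rm reg}(x),\qquad
A=4^{-a}\pi^{-(p+1)/2}, \label{sing}
\ee
with $P_{\rm reg}$ analytic for $x>\beta_H^2/4$. This is the singularity found in
refs.~\cite{abel,ggkrw}. Equilibrium requires $b\ge\beta_H$, that is
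\be
|\mu|\le m\equiv\sqrt{\beta^2-\beta_H^2}. \label{ball}
\ee
For $q\le4$ the enthalpy diverges as $\xi\to0$. For $q\ge5$ the pressure and
enthalpy have finite limits, which we call $P_H$ and $w_H$. The second derivative
$P''$ has a finite limit only for $q\ge7$.

\subsection{Fixed flux}

The vector $\mu$ is the chemical potential for the total string charge $VD$. An
imaginary value $\mu=i\phi$ is a real Euclidean field strength through the thermal
circle. Integrating over it projects onto fixed charge:
\be
{\cal Z}_V=\int\frac{d^p\phi}{(2\pi)^p}\;e^{V[\Phi(i\phi)-i\phi\cdot D]},\qquad
f(T)=-T\lim_{V\to\infty}\frac{\log{\cal Z}_V}{V}. \label{Z}
\ee
On the contour $x=\beta^2+\phi^2$. Thus ${\cal Z}_V$ is defined for all $T<T_H$,
on both sides of the reduced Hagedorn temperature. From now on $\tau$, $B$ and
$D\neq0$ are fixed, and the heat bath is at rest.

\section{Dipole representation: exact equation of state}

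\subsection{Positivity}

We use the identity
\be
e^{-\lambda\sqrt y}=\frac{\lambda}{\sqrt{4\pi}}\int_0^\infty dt\;t^{-3/2}
e^{-\lambda^2/4t-ty}. \label{sub}
\ee
Let $\omega_n=\sqrt{M_n^2+\ell^2}$ and $g_r(\ell)=\sum_nd_ne^{-r\beta\omega_n}$.
Applying eq.~(\ref{sub}) and doing the Gaussian integral over $\ell$, one checks
that for $|\mu|<m$
\be
\beta P(\beta^2-\mu^2)=\sum_r\frac1r\int\frac{d^p\ell}{(2\pi)^p}\,
g_r(\ell)\,e^{r\mu\cdot\ell}.
\ee
In the prefactor of $\Phi_1$ we replace $\mu$ by $r^{-1}\partial_\ell$ acting on
the exponential and integrate by parts. This yields
\be
\Phi_1(\mu)=\sum_r\frac1r\int\frac{d^p\ell}{(2\pi)^p}\,\rho_r(\ell)\,
e^{r\mu\cdot\ell}, \label{levy}
\ee
where $\rho_r=\Omega\,[1-(r\beta)^{-2}\partial\cdot K\partial]\,g_r$. With
$v_n=\ell/\omega_n$,
\be
\rho_r=\Omega\sum_nd_n\Big[1-v_n\cdot Kv_n+
\frac{{\rm tr}K-v_n\cdot Kv_n}{r\beta\omega_n}\Big]e^{-r\beta\omega_n}.
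\ee
The massless term is integrable at $\ell=0$ because $p\ge2$. Since $|v_n|\le1$ and
$0<K\le1$, the weight $\rho_r$ is positive for every magnetic field. The variable
$\ell$ is conjugate to $\mu$, so it is the dipole moment, or end-to-end vector, of
a string. The term with index $r$ is a cycle of $r$ identical strings.

We also need the tail of $\rho_1$. By eq.~(\ref{sub}),
\be
\rho_1=\frac{\Omega\beta}{\sqrt{4\pi}}\int_0^\infty\frac{dt}{t^{3/2}}
\Big[1+\frac{2t\,{\rm tr}K-4t^2\,\ell\cdot K\ell}{\beta^2}\Big]
e^{-\beta^2/4t-t\ell^2}z(t).
\ee
The leading term of eq.~(\ref{mod}) has a saddle at $t=m/2|\ell|$, of width
$|\ell|^{-3/2}$. There the bracket tends to
$1-m^2\,\hat\ell\cdot K\hat\ell/\beta^2$, which lies between $\beta_H^2/\beta^2$
and $1$. The rest of $z$ contributes at most a power times $e^{-\beta|\ell|}$, and
$\beta>m$. Hence, uniformly in the direction of $\ell$,
\be
\rho_1(\ell)\asymp|\ell|^{-a}e^{-m|\ell|},\qquad|\ell|\to\infty. \label{tail}
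\ee
The symbol $\asymp$ means that the ratio lies between two positive constants.

The disc factor is positive as well. Applying eq.~(\ref{sub}) to
$e^{V\Phi_0(i\phi)}$ makes the $\phi$ integral Gaussian, and the remaining integral
is a Bessel function ${\cal K}$:
\be
\int\frac{d^p\phi}{(2\pi)^p}\,e^{V[\Phi_0(i\phi)-i\phi\cdot\zeta]}
\;\propto\;V\,\frac{{\cal K}_{(p+1)/2}(\beta VH)}{(VH)^{(p+1)/2}},\qquad
H(\zeta)=\sqrt{\tau^2\Omega+\zeta\cdot K^{-1}\zeta}. \label{disc}
\ee
The omitted constant is positive and independent of $V$ and $\zeta$. The function
$H$ is the Born--Infeld energy density.

\subsection{Thermodynamic limit}

By eq.~(\ref{levy}), $\Phi_1$ is convex, and $\Phi_0$ is strictly convex. Therefore
$\Phi(\mu)-\mu\cdot D$ has a unique minimum on the ball (\ref{ball}). From now on
$\mu$ denotes the minimizing point. Differentiating eq.~(\ref{Phi}) gives
$\nabla\Phi=\Gamma_{w,P}(E)$, where
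\be
\Gamma_{w,P}(E)=(uK+c)E,\qquad
u=\Omega\Big(\frac{\tau}{\sqrt\Delta}-2P\Big),\qquad c=\frac{w\Delta}{N^2}.
\label{Gamma}
\ee
Since $c\ge\Omega w$ and $K\le1$, we have
\be
M\equiv uK+c\ \ge\ \Omega\,(w-2P)>0. \label{M}
\ee
For $q\le4$ this shows that the outward derivative of $\Phi$ diverges at the
boundary, so the minimum is interior. In all cases
\be
D=\nabla\Phi(\mu)+W. \label{kkt}
\ee
Here $W=0$ at an interior minimum. At a boundary minimum $W$ is a nonnegative
multiple of $\mu$.

Now introduce two independent random vectors. The first is $S=\sum r\ell$, summed
over a Poisson process of points $(r,\ell)$ with intensity
$V\nu_r(\ell)\,d^p\ell$, where
\be
\nu_r(\ell)=\frac{\rho_r(\ell)\,e^{r\mu\cdot\ell}}{r\,(2\pi)^p}.
\ee
Its mean is $V\nabla\Phi_1$. For $q\ge5$ this remains true on the boundary, by
eq.~(\ref{tail}) and dominated convergence. The second vector, $Y$, has the density
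$h_V$ obtained by multiplying eq.~(\ref{disc}) by $e^{V[\mu\cdot\zeta-\Phi_0]}$.
The large argument form of ${\cal K}$ gives, for $V\ge1$ and all $\zeta$,
\be
h_V(V\zeta)\asymp V^{-p/2}H^{-(p+2)/2}e^{-VI(\zeta)},\qquad
I=\beta H(\zeta)-\mu\cdot\zeta+\Phi_0(\mu). \label{h}
\ee
The function $I$ is convex. By the Cauchy--Schwarz inequality it is nonnegative and
vanishes only at $\zeta=\nabla\Phi_0$.

Expanding $e^{V\Phi_1}$ in eq.~(\ref{Z}) in the number of annuli, we obtain the
exact formula
\be
{\cal Z}_V=e^{V[\Phi(\mu)-\mu\cdot D]}\;Q_V,\qquad
Q_V=\langle h_V(VD-S)\rangle. \label{tilt}
\ee
Thus $Q_V$ is the probability density of $X=Y+S$ at the point $VD$. The fixed flux
ensemble is the dipole gas conditioned on $X=VD$.

By eq.~(\ref{h}), $Q_V$ is bounded above. If $W=0$, the law of large numbers gives
$D-S/V\to\nabla\Phi_0$ in probability, and so $Q_V\ge e^{-o(V)}$. If $W\neq0$, then
$Q_V\asymp V^{1-a}$. We prove this in section 4.3, using only the formulas above.
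In both cases the limit in eq.~(\ref{Z}) exists and
\be
f=T\,[\mu\cdot D-\Phi(\mu)]=D\cdot E+\tau\sqrt\Delta-\Delta P. \label{f}
\ee

\subsection{Screening of the electric field}

At a boundary minimum $W$ is parallel to $E$. It can be absorbed into
eq.~(\ref{Gamma}) by defining a parameter $w\ge w_H$ through
\be
W=(w-w_H)\,\frac{\Delta}{N^2}\,E. \label{W}
\ee
Accordingly, let $b(w)$ and $P(w)$ be the zero field functions of section 2.1 for
$w<w_H$. Set $b=\beta_H$ and $P=P_H$ for $w\ge w_H$. For $q\le4$ we put
$w_H=\infty$. On both branches
\be
D=\Gamma_{w,P(w)}(E),\qquad dP=-w\,d\log b. \label{curve}
\ee

We now show that the first relation determines $E$ uniquely. Regard $w>2P>0$ as
independent constants. The Jacobian of $\Gamma_{w,P}$ is
\be
J=M_1+E\,(\nabla c)^T,\qquad M_1=M+\lambda\,(KE)(KE)^T,
\ee
where
\be
\lambda=\frac{\tau\sqrt\Omega}{(1-k)^{3/2}},\qquad
\nabla c=2c\Big[\frac{E}{N^2}-\frac{KE}{1-k}\Big].
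\ee
By eq.~(\ref{M}), $M$ and $M_1$ are positive definite. Let
$e_j=E\cdot K^jM^{-1}E$. Since $M$ commutes with $K$, we have $e_0\ge e_1\ge0$ and
$e_0e_2\ge e_1^2$. The formula for the inverse of a rank one perturbation gives
\be
E\cdot M_1^{-1}E=e_0-\frac{\lambda e_1^2}{1+\lambda e_2}
\ \ge\ \frac{e_0}{1+\lambda e_2}\ \ge\ \frac{e_1}{1+\lambda e_2}
=KE\cdot M_1^{-1}E.
\ee
Together with $N^2\le1-k$, this implies $\gamma\equiv\nabla c\cdot M_1^{-1}E\ge0$.
Therefore
\be
\det J=(1+\gamma)\det M_1>0,\qquad J^{-1}E=\frac{M_1^{-1}E}{1+\gamma}. \label{J}
\ee
Moreover
\be
E\cdot\Gamma_{w,P}(E)=\frac{\tau\sqrt\Omega\;k}{\sqrt{1-k}}-2\Omega Pk
+\Omega w\,\frac{(1-k)E^2}{N^2}\ \longrightarrow\ \infty
\qquad{\rm as}\quad|E|\to1. \label{proper}
\ee
Indeed, the first term diverges if $k\to1$, and the last diverges if $k$ stays away
from $1$.

Hadamard's theorem states that a proper $C^1$ map of $\mathbb R^p$ to itself with
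nowhere vanishing Jacobian is a diffeomorphism \cite{gordon}. The open unit ball is
diffeomorphic to $\mathbb R^p$, so $\Gamma_{w,P}$ maps it diffeomorphically onto
$\mathbb R^p$. Hence $E(w,P)=\Gamma_{w,P}^{-1}(D)$ is single valued and analytic.
It is nonzero because $D\ne0$. Put $n=\log N$, and denote partial derivatives by
subscripts. From $E_w=-(c/w)J^{-1}E$ and eq.~(\ref{J}),
\be
\kappa\equiv w\,n_w=\frac{c\;E\cdot M_1^{-1}E}{(1+\gamma)N^2}>0. \label{kappa}
\ee
Thus adding enthalpy to the gas always reduces $|E|$.

Finally, regard the last expression in eq.~(\ref{f}) as a function of $(w,P)$.
Using $D=\Gamma_{w,P}(E)$, its differential is
\be
df=c\,E\cdot dE-\Delta\,dP=-w\Delta\,dn-\Delta\,dP. \label{df}
\ee
Along the curve (\ref{curve}) this equals $-w\Delta\,d\log T$, since $T=N/b$. We
arrive at the equation of state for the field, the temperature and the entropy
density $s=-df/dT$:
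\be
\boxed{\;E=\Gamma_{w,P(w)}^{-1}(D),\qquad T=\frac{\sqrt{1-E^2}}{b(w)},\qquad
s=\frac{w\Delta}{T}\;} \label{eos}
\ee

\section{The Hagedorn transition}

\subsection{Critical temperature}

At an interior minimum $\Phi$ is analytic with a positive definite Hessian. By the
implicit function theorem $f$ is then analytic in $T$. This settles the case
$q\le4$: \emph{there is no phase transition for $0<T<T_H$.}

Let $q\ge5$. The minimizing point is unique, so it is continuous in $T$, and so are
$W$ and $w$. Call a temperature normal if the minimum is interior, and condensed if
$W\ne0$. These two sets are open and disjoint. At any remaining temperature
$b=\beta_H$ and $D=\Gamma_{w_H,P_H}(E)$. By section 3.3 this has exactly one
solution,
\be
T_c=T_H\sqrt{1-E_c^2},\qquad E_c=\Gamma_{w_H,P_H}^{-1}(D). \label{Tc}
\ee
Each of the intervals $(0,T_c)$ and $(T_c,T_H)$ is therefore entirely normal or
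entirely condensed.

At a boundary minimum $E^2=1-T^2/T_H^2$ and
$|D|\ge E\cdot D\ge E\cdot\Gamma_{w_H,P_H}(E)$. By eq.~(\ref{proper}) this is
impossible for small $T$, so the lower interval is normal. As $T\to T_H$, the bound
(\ref{ball}) forces $E\to0$. Then $\nabla\Phi\to0$ and $W\to D\neq0$, so the upper
interval is condensed.

In the upper interval $w$ is fixed by $N(w,P_H)=T/T_H$. Since $\kappa>0$, this
solution is analytic in $T$, and it continues analytically to a neighbourhood of
$T_c$. By eq.~(\ref{eos}) the entropy is continuous at $T_c$. We conclude that
\emph{$f$ is analytic away from $T_c$ and there is no latent heat.}

\subsection{Critical regime: specific heat}

Define $\chi=dP/dw$ along the curve (\ref{curve}). It vanishes above $T_c$, while
below $T_c$
\be
\chi=\frac{w}{4x^2P''-2w}>0. \label{chi}
\ee
Let $\Theta=\log(w\Delta)$, regarded as a function of $(w,P)$. Eq.~(\ref{eos})
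gives
\be
w\,\frac{d\log T}{dw}=\tilde\kappa\equiv\kappa+(1+w\,n_P)\chi,\qquad
\frac{d\log(Ts)}{dw}=\Theta_w+\Theta_P\chi. \label{flow}
\ee
The one-form (\ref{df}) is closed, which means
$w\Delta\,(\Theta_wn_P-\Theta_Pn_w)=-\Delta_w$. Since
$\Delta_w=\Delta(\Theta_w-1/w)$, this is the Maxwell relation
\be
\Theta_w\Big(n_P+\frac1w\Big)-\Theta_P\,n_w=\frac1{w^2}. \label{maxwell}
\ee
The specific heat $C=T\,ds/dT$ obeys $1+C/s=d\log(Ts)/d\log T$. Inserting
eqs.~(\ref{flow}) and (\ref{maxwell}), we find in both phases
\be
C=C_*-\frac{s\,\chi}{\kappa\,\tilde\kappa},\qquad
C_*=s\Big(\frac{\Theta_w}{n_w}-1\Big). \label{C}
\ee
Here $s=w\Delta b/N$, so $C_*$ is analytic in $(w,P,b)$. We write $C_+(T)$ for the
specific heat above $T_c$ and for its analytic continuation. A subscript $c$
denotes the limit $T\to T_c$ from below, and $\epsilon=1-T/T_c$.

For $q\ge7$, $P''$ is bounded and $\chi_c>0$. The second derivatives of $\Phi$ are
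bounded, and its Hessian in $\mu$ is at least that of $\Phi_0$. Hence $dw/dT$ stays
bounded and $\tilde\kappa_c\ne0$. Its sign is positive, because $w<w_H$ below
$T_c$. The specific heat therefore jumps upwards by the finite amount
\be
C_+(T_c)-C_c=\frac{s_c\,\chi_c}{\kappa_c\,\tilde\kappa_c}>0. \label{jump}
\ee
This includes the bosonic D3-brane of ref.~\cite{kp}, for which $q=22$.

For $q=6$ and $q=5$, eq.~(\ref{sing}) gives as $\xi\to0$
\begin{align}
q=6:&\quad P''\simeq A\log(1/\xi), & w_H-w&\simeq2\beta_H^2A\,\xi\log(1/\xi),\\
q=5:&\quad P''\simeq A\sqrt{\pi/\xi}, & w_H-w&\simeq4\beta_H^2A\sqrt{\pi\xi}.
\end{align}
Now $\chi\simeq w_H/(4\beta_H^4P'')\to0$, so $\tilde\kappa\to\kappa_c$.
Integrating eq.~(\ref{flow}) gives $\epsilon\simeq\kappa_c(w_H-w)/w_H$. In
particular $\xi=o(\epsilon)$. Since $P-P_H$ and $b-\beta_H$ are $O(\xi)$, we have
$C_*=C_+(T)+o(\epsilon)$. Eq.~(\ref{C}) becomes
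\begin{align}
q=6:\quad C&=C_+(T)-\frac{s_c\,w_H}{4\beta_H^4A\,\kappa_c^2}\;
\frac{1+o(1)}{\log(1/\epsilon)}, \label{cusp}\\
q=5:\quad C&=C_+(T)-\frac{s_c\,w_H^2}{16\pi\beta_H^6A^2\,\kappa_c^3}\;
\epsilon+o(\epsilon). \label{kink}
\end{align}
For the type II D3- and D4-branes the two coefficients are $4s_cw_H/\kappa_c^2$ and
$64\pi s_cw_H^2/\kappa_c^3$.

Thus \emph{the specific heat of these branes, which diverges at fixed $E$, is
finite and continuous at fixed flux.} For the D4-brane only its slope jumps, and the
transition is of third order. None of the coefficients in
eqs.~(\ref{jump})--(\ref{kink}) vanishes, so $T_c$ is a true singularity for every
$q\ge5$.

\subsection{Hagedorn phase: a single long string}

Let $q\ge5$ and $W\ne0$, so that $|\mu|=m$. By eq.~(\ref{tail}),
\be
\nu_1(\ell)\asymp|\ell|^{-a}\,e^{-(m|\ell|-\mu\cdot\ell)}. \label{nu}
\ee
On a sphere of radius $R$, the exponential confines the component $\ell_\perp$
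orthogonal to $\mu$ to a size $\sqrt R$. The radial density of $\nu_1$ is therefore
of order $R^{-a+(p-1)/2}=R^{-q/2}$. It follows that
\be
\int\nu_1\,|\ell|^{5/4}<\infty,\qquad\int\nu_1\,\ell_\perp^2<\infty,\qquad
\int_{|\ell|>R}\nu_1=O(R^{-3/2}). \label{moments}
\ee
The terms with $r\ge2$ have exponential moments, because their sum in
eq.~(\ref{levy}) converges on the larger ball $\mu^2<\beta^2-\beta_H^2/4$.

Fix any $\sigma$ with $0<\sigma<|W|/32a$. Call a string long if $r=1$ and
$|\ell|>\sigma V$. Before conditioning, the number of long strings is a Poisson
variable with mean $\Lambda=O(V^{-1/2})$. On long strings $\nu_1=O(V^{-a})$. Let
$S'$ be the sum $S$ with the long strings omitted, and let $X'=Y+S'$. We split
$Q_V$ according to the number of long strings.

\medskip\noindent\emph{No long string.}
This part is at most $\langle h_V(VD-S')\rangle$. By eqs.~(\ref{kkt}) and
(\ref{h}), $h_V$ is exponentially small in $V$ unless
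\be
\hat\mu\cdot(S'-V\nabla\Phi_1)>V|W|/2. \label{event}
\ee
Since $\langle S'\rangle=V\nabla\Phi_1+o(V)$, this event requires
$U\equiv\hat\mu\cdot(S'-\langle S'\rangle)>V|W|/4$ at large $V$. We bound its
probability by the truncation method of Fuk and Nagaev \cite{fuk}. Take
$\vartheta=(\log V)/8\sigma V$ and use $e^y-1-y\le|y|^{5/4}e^{|y|}$. For
$|\ell|\le\sigma V$ one has $e^{\vartheta|\ell|}\le V^{1/8}$, and so
\be
\log\langle e^{\vartheta U}\rangle\le
V\,\vartheta^{5/4}\,V^{1/8}\int\nu_1|\ell|^{5/4}+O(V\vartheta^2)\ \longrightarrow\ 0.
\ee
The last term comes from $r\ge2$. By Markov's inequality the event (\ref{event})
has probability $O(V^{-|W|/32\sigma})=O(V^{-a})$. As $h_V$ is bounded, this part of
$Q_V$ is $O(V^{-a})$.

\medskip\noindent\emph{Two or more long strings.}
For $j$ long strings, bound the density of one of them by its supremum and
integrate over everything else. The contribution is at most
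$O(V^{1-a})\,\Lambda^{j-1}/j!$. The sum over $j\ge2$ is $O(V^{1/2-a})$.

\medskip\noindent\emph{One long string.}
Its dipole moment is $\ell=VD-X'$, and the contribution is
\be
e^{-\Lambda}\,V\,\big\langle\nu_1(\ell)\,{\bf 1}_{|\ell|>\sigma V}\big\rangle.
\label{one}
\ee
Before conditioning, $X'=X$ with probability tending to one. The law of large
numbers then gives $\ell/V\to W$ in probability. By eq.~(\ref{moments}) and
Chebyshev's inequality, $|\ell_\perp|$ is at most a constant times $\sqrt V$ with
probability at least $1/2$. When both conditions hold, $m|\ell|-\mu\cdot\ell$ is
bounded and $\nu_1(\ell)\asymp V^{-a}$. Hence eq.~(\ref{one}) is $\asymp V^{1-a}$.
Configurations in which $\ell/V$ lies outside a fixed neighbourhood of $W$ have
vanishing probability, so they contribute only $o(V^{1-a})$.

\medskip
Adding the three parts gives $Q_V\asymp V^{1-a}$, which completes section 3.2.
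Cycles with $r\ge2$ and $r|\ell|>\sigma V$ are exponentially rare, and remain so
after division by $Q_V$. Since $\sigma$ can be arbitrarily small, we have shown
that \emph{for $T>T_c$, with probability tending to one, there is exactly one
macroscopic open string, and its end-to-end vector is $VW+o(V)$.}

\section{Orientation of the fields}

\subsection{$D\parallel B$ and the NCOS limit}

Suppose $B_{ij}D_j=0$. For $p=3$ this is the parallel configuration. Then $KE=E$
and $\Delta=\Omega N^2$, and eq.~(\ref{eos}) reduces to
\be
|D|=|E|\Big[\frac{\tau\sqrt\Omega}{N}+\Omega\,(w-2P)\Big]. \label{par}
\ee
Let $E_0$ and $N_0$ be the solution at $w=P=0$, and define
\be
\Te=N_0T_H,\qquad g=\frac{\sqrt\Omega\,N_0}{\tau}.
\ee
For type II, $g=(2\pi)^{(p-1)/2}G_o^2$, where $G_o^2=g_s\sqrt\Omega\,N_0$ is the
open string coupling. Eq.~(\ref{par}) reads $|E_0|/|E|=N_0/N+g(w-2P)$.

The NCOS limit is $N_0\to0$ at fixed $g$ and $T/\Te$. In this limit $b$ stays
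bounded, since otherwise the right hand side would tend to zero. Hence $N=bT\to0$
and $|E|\to1$. The NCOS equation of state is therefore
\be
\frac{\Te}{T}=\frac{b(w)}{\beta_H}\,\big[\,1-g\,(w-2P(w))\,\big]. \label{ncos}
\ee
For $q\ge5$ and $g(w_H-2P_H)<1$, it gives
\be
T_c=\frac{\Te}{1-g\,(w_H-2P_H)},\qquad
\frac{|W|}{|D|}=g\,(w-w_H)=\frac{\Te}{T_c}-\frac{\Te}{T}\quad(T>T_c).
\label{ncosTc}
\ee
The numbers $P_H$ and $w_H$ are given by the convergent integral (\ref{P}) and its
derivative. This fixes the constant left undetermined in eq.~(2.28) of
ref.~\cite{br}.

As $g\to0$, the fraction of flux on the long string becomes $1-\Te/T$. This is the
fraction of liberated strings in ref.~\cite{ggkrw}. By eqs.~(\ref{W}) and
(\ref{eos}), the part of the entropy proportional to $w-w_H$ is
$\beta_H^2T|W|/|E|$. For type II in the NCOS limit this is $4\pi T$ per unit
length, again as for a liberated string. Thus the canonical ensemble has the
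thermodynamics of ionization, while its typical state contains one long open
string. The two pictures contrasted in ref.~\cite{br} describe the same state here.

Section 4.2 applies to eq.~(\ref{ncos}) with $\kappa=gw/[1-g(w-2P)]$ and
$C_*=s(1+1/\kappa)$. To leading order in $g$, eqs.~(\ref{cusp}) and (\ref{kink})
give for $\epsilon\to0$
\be
{\rm D3}:\quad\frac{C}{C_+}\simeq1-\frac{4}{g\log(1/\epsilon)},\qquad\quad
{\rm D4}:\quad\frac{C}{C_+}\simeq1-\frac{64\pi\,\epsilon}{g^2}.
\ee
The critical regions shrink to a point as $g\to0$, exponentially fast for the
D3-brane. This is why the leading order free energy of ref.~\cite{ggkrw} shows a
jump.

For the D5- and D6-branes, eq.~(\ref{ncos}) is analytic at every $g>0$. If $g\to0$
at fixed $T>\Te$, then $b\to\beta_H$ and $gw\to1-\Te/T$. The high temperature law
of ref.~\cite{ggkrw} thus holds for these branes too, but it is reached through a
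crossover.

\subsection{Oblique fields}

Take $p=3$, so that $\Omega=1+\vec B^2$ and $K=(1+\vec B\vec B^T)/\Omega$. Consider
weak coupling, $\tau\to\infty$ with $\vec d=D/\tau$ fixed. Without the gas, the
solution of $D=\nabla\Phi_0$ is
\be
E_0=\frac{K^{-1}\vec d}{\sqrt{\Omega+\vec d\cdot K^{-1}\vec d}}\,,\qquad
1-E_0^2=\frac{\Omega\,(1-|\vec d\times\vec B|^2)}{\Omega+\vec d\cdot K^{-1}\vec d}\,.
\ee
If $|E_0|<1$, the implicit function theorem and the uniqueness of $E_c$ give
$E_c=E_0+O(1/\tau)$. If $|E_0|\ge1$, then $|E_c|\to1$, because an interior limit
point would have to equal $E_0$. Hence, at any angle,
\be
\lim_{\tau\to\infty}\frac{T_c^2}{T_H^2}=
\frac{(1+\vec B^2)\,\max\big(1-|\vec d\times\vec B|^2,\,0\big)}
{1+\vec B^2+\vec d^{\,2}+|\vec d\times\vec B|^2}\,. \label{oblique}
\ee
The limit vanishes once the Poynting momentum $|D\times\vec B|$ reaches the brane
tension.

At finite $\tau$ the gas keeps $T_c$ positive. For $D\perp\vec B$, eq.~(\ref{Tc})
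reads
\be
|D|=\sqrt{1-N_c^2}\,\Big[\frac{\tau}{\sqrt{\vec B^2+N_c^2}}-2P_H
+w_H\Big(1+\frac{\vec B^2}{N_c^2}\Big)\Big],\qquad N_c=\frac{T_c}{T_H}.
\ee
For $|\vec d|\,|\vec B|>1$ and large $\tau$, this gives
$T_c^2\simeq T_H^2\,w_H|\vec B|^3/(|D||\vec B|-\tau)$.

\subsection{Time and temperature}

The noncommutativity parameter $\theta^{\mu\nu}$ is the antisymmetric part of
$(\eta+F)^{-1}$ \cite{sw}. Block inversion gives $\theta^{0i}=(KE)_i/(1-k)$. Let
$\theta$ be the length of this vector. Then $\theta\le|E|/N^2$, with equality only
if $KE=E$. By eq.~(\ref{Gamma}) the latter is equivalent to $B_{ij}D_j=0$. Also
$N\ge T/T_H$, with equality exactly for $T\ge T_c$. Restoring $\alpha'$, we obtain
\be
\theta\,T^2\ \le\ 2\pi\alpha'T_H^2\,\sqrt{1-T^2/T_H^2}\,. \label{compl}
\ee
The constant $2\pi\alpha'T_H^2$ equals $1/4\pi$ for type II and $1/8\pi$ for the
bosonic string. Equality holds precisely for parallel fields at $T\ge T_c$. In the
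type II NCOS limit, $\theta T^2=1/4\pi$ throughout the Hagedorn phase. This gives a
quantitative meaning to a complementarity of the kind suggested in ref.~\cite{kp}.

\section{Concluding remarks}

At fixed flux the string gas screens the electric field by just enough to keep
itself at or below its Hagedorn temperature. The resulting phase structure depends
only on the number of Dirichlet directions, and not on the strength or orientation
of the magnetic field. It is collected in the table.

\begin{center}
\begin{tabular}{llll}
\hline
$q$ & Examples & Specific heat at $T_c$ & Above $T_c$\\ \hline
$\ge7$ & type II D2, bosonic D3 & finite jump & one long string\\
$6$ & type II D3 & continuous, $1/\log$ cusp & one long string\\
$5$ & type II D4 & continuous, slope jumps & one long string\\
$\le4$ & type II D5, D6 & no transition & \\ \hline
\end{tabular}
\end{center}

In particular, the open string sector has neither a first order transition nor a
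series of transitions in the thermodynamic limit.

The derivation is exact for the partition function (\ref{Z}) at any tension, but
that function approximates string theory only at weak coupling. We have not shown
that higher loops leave the singularities (\ref{cusp}) and (\ref{kink}) unchanged,
or that they preserve the crossover for $p=5,6$. On a finite circle the long string
could also shed wound closed strings, which eq.~(\ref{Z}) does not contain. Both
questions require amplitudes beyond the disc and the annulus.

\begin{thebibliography}{99}

\bibitem{ferrer} E.J. Ferrer, E.S. Fradkin and V. de la Incera,
Phys. Lett. {\bf B248} (1990) 281.

\bibitem{tseytlin} A.A. Tseytlin, \emph{Open superstring partition function in
constant gauge field background at finite temperature}, {\tt hep-th/9802133}.

\bibitem{gibbons} G.W. Gibbons, \emph{Aspects of Born--Infeld theory and
string/M-theory}, {\tt hep-th/0106059}, section 9.

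\bibitem{ncos} N. Seiberg, L. Susskind and N. Toumbas, JHEP {\bf 0006} (2000) 021
({\tt hep-th/0005040}); R. Gopakumar, J. Maldacena, S. Minwalla and A. Strominger,
JHEP {\bf 0006} (2000) 036 ({\tt hep-th/0005048}).

\bibitem{ambjorn} J. Ambj{\o}rn, Y.M. Makeenko, G.W. Semenoff and R.J. Szabo,
\emph{String theory in electromagnetic fields}, {\tt hep-th/0012092}.

\bibitem{ggkrw} S.S. Gubser, S. Gukov, I.R. Klebanov, M. Rangamani and E. Witten,
J. Math. Phys. {\bf 42} (2001) 2749 ({\tt hep-th/0009140}).

\bibitem{br} J.L.F. Barb\'on and E. Rabinovici, JHEP {\bf 0106} (2001) 029
({\tt hep-th/0104169}).

\bibitem{abel} S.A. Abel, J.L.F. Barb\'on, I.I. Kogan and E. Rabinovici,
JHEP {\bf 9904} (1999) 015 ({\tt hep-th/9902058}).

\bibitem{kp} S. Kar and S. Panda, \emph{Electromagnetic strings: complementarity
between time and temperature} (2002), {\tt hep-th/0205078}.

\bibitem{fisher} M.E. Fisher, Phys. Rev. {\bf 176} (1968) 257.

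\bibitem{bigjump} I. Armend\'ariz and M. Loulakis, \emph{Conditional distribution of
heavy tailed random variables on large deviations of their sum},
{\tt arXiv:0912.1516}; C. Godr\`eche, \emph{Condensation for random variables
conditioned by the value of their sum}, {\tt arXiv:1812.02513}.

\bibitem{gos} G. Grignani, M. Orselli and G.W. Semenoff, \emph{The target space
dependence of the Hagedorn temperature}, {\tt hep-th/0110152}; G. De Risi,
G. Grignani and M. Orselli, \emph{Space/time noncommutativity in string theories
without background electric field}, {\tt hep-th/0211056}.

\bibitem{sw} N. Seiberg and E. Witten, JHEP {\bf 9909} (1999) 032
({\tt hep-th/9908142}).

\bibitem{gordon} W.B. Gordon, Amer. Math. Monthly {\bf 79} (1972) 755.

\bibitem{fuk} D.Kh. Fuk and S.V. Nagaev, Theory Probab. Appl. {\bf 16} (1971) 643.

\end{thebibliography}
\end{document}
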